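\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[The average size of $\ell$-components]{The Average Size of $\ell$-Components without Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a connected graph an $\ell$-component if its edges outnumber its vertices by $\ell$. A theorem of Ravelomanana states that, for $1\ll\ell\ll n$, an average of about $(12\ell)^{1/3}n^{2/3}$ vertices pass through an $\ell$-component during the random graph process on $n$ vertices. It also estimates how often such components are created. We give a short self-contained proof for the whole range. It consists of a switching, a conservation identity, and a comparison of processes with different numbers of vertices. No estimate for the number of connected graphs is used.
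\end{abstract}

\maketitle

\section{\bf Introduction}

The evolution of a random graph was first described by Erd\H{o}s and R\'enyi \cite{ER60}. In its continuous form $\{\mathbb{G}(n,t)\}_{0\le t\le1}$, the edges of the complete graph on $[n]=\{1,\dots,n\}$ arrive at independent uniform times in $[0,1]$. Only the order of arrival matters below, and this order is uniformly random. All graphs are simple and labelled.

The \emph{excess} of a connected graph with $k$ vertices and $k+\ell$ edges is $\ell$, and a component of excess $\ell$ is an \emph{$\ell$-component}. Trees have excess $-1$, and absorbing a tree does not change the excess of a component. For $\ell\ge0$, a new $(\ell+1)$-component therefore arises by one of two transitions:
\begin{itemize}
\item $\ell\to\ell+1$, in which an edge falls inside an $\ell$-component;
\item $p\oplus q\to\ell+1$, in which an edge links a $p$-component and a $q$-component, where $0\le p\le q$ and $p+q=\ell$.
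\end{itemize}
Let $Y_n^{(\ell)}$ and $Z_n^{(\ell)}$ count the transitions of the first and second kind over the whole process, and put $X_n^{(\ell)}=Y_n^{(\ell)}+Z_n^{(\ell)}$. Let $V_n^{(\ell)}$ count the vertices whose component has excess $\ell$ at some time.

\subsection{\bf Related works}

Janson \cite{Ja2000} determined the expected number and total size of the $\ell$-components for fixed $\ell$. Baert, Ravelomanana and Thimonier \cite{BRT} treated $\ell\to\infty$ with $\ell=o(n^{1/4})$. They inserted the asymptotic enumeration of connected graphs by Bender, Canfield and McKay \cite{BCM90,BCM92} into Janson's exact formula and applied Laplace's method.

The statement for all $\ell=o(n)$ is due to Ravelomanana \cite{Ra06}. His argument also uses Wright's inequalities \cite{Wr80}, a saddle point analysis of tree polynomials, and the enumeration of Pittel and Wormald \cite{PW}. This route is delicate because exponentially large factors must be known to within $1+o(1)$. For instance, the proof of \cite[Lemma 3.3]{Ra06} has an error $O(\ell^{4/3}n^{-1/3})$ in an exponent, and this bound tends to zero only for $\ell=o(n^{1/4})$.

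The proof below quotes no result from these papers, but it borrows several ideas. Formula \eqref{eq:alpha} is Janson's \cite{Ja2000}. That the process passes about once through each large excess, and that this fact carries enumerative information, appears in the work of Janson, Knuth, \L uczak and Pittel \cite{JKLP} and in \cite{Ja2000}. \L uczak \cite{Lu90} also obtained information about connected graphs from a random graph with well-chosen parameters. The switching method goes back to McKay \cite{McK}. Switchings are combined with explorations of graphs with given degrees by Joos, Perarnau, Rautenbach and Reed \cite{JPRR}, by Addario-Berry and Crudele \cite{AC}, and by Addario-Berry, Reed and Yuan \cite{ARY}. Section~\ref{sec:switch} is in the same spirit.

\subsection{\bf Our results}

A \emph{marked graph} is a pair $(G,e)$, where $G$ is a connected graph and $e$ is one of its edges. Among the marked graphs on $[k]$, let $a_\ell(k)$ count those for which $G-e$ is connected with excess $\ell$. Let $b_{p,q}(k)$ count those for which $G-e$ has two components, with excesses $p$ and $q$.

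\medskip\noindent$\bullet$ We first compare these numbers without evaluating either.

\begin{theorem}\label{thm:bridge}
There is an absolute constant $C$ such that, for all $k$ and all $0\le p\le q$ with $q\ge1$,
\[
b_{p,q}(k)\le\eps_{p,q}\,a_{p+q}(k),\qquad\text{where}\quad
\eps_{p,q}=\begin{cases}C(p+q)^{-1}&\text{if }p<10,\\ C(p+q)^{-3}&\text{if }p\ge10.\end{cases}
\]
\end{theorem}

\noindent$\bullet$ From this we deduce the main theorem of \cite{Ra06}, which is Theorem 1.2 there.

\begin{theorem}\label{thm:main}
If $n,\ell\to\infty$ with $\ell=o(n)$, then
\[
\E V_n^{(\ell)}\sim(12\ell)^{1/3}n^{2/3},\qquad
\E X_n^{(\ell)}\sim\E Y_n^{(\ell)}\sim1,\qquad
\E Z_n^{(\ell)}=O(1/\ell).
\]
\end{theorem}

\noindent$\bullet$ The same proof gives limit laws, with no need for higher moments. Those for $Y_n^{(\ell)}$ and $Z_n^{(\ell)}$ are stated in \cite[Theorem 1.3]{Ra06} under a further restriction on $\ell$.

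\begin{theorem}\label{thm:limit}
Under the same hypotheses, the following limits hold in $L^1$:
\[
Y_n^{(\ell)}\to1,\qquad Z_n^{(\ell)}\to0,\qquad
\frac{V_n^{(\ell)}}{(12\ell)^{1/3}n^{2/3}}\to1.
\]
\end{theorem}

Theorem~\ref{thm:bridge} takes the place of the asymptotic count of bridges in \cite[Theorem 1.1]{Ra06}, whose sharp constant we neither need nor reprove.

\subsection{\bf Outline of the paper}

Section~\ref{sec:switch} proves Theorem~\ref{thm:bridge}. In Section~\ref{sec:exp} we count the components of excess greater than $\ell$ and find that $\E Y_n^{(\ell)}$ is close to $1$, uniformly in $n$. This uniformity then determines the size. If components of the wrong order contributed noticeably to $\E Y_n^{(\ell)}$, they would contribute far too much to $\E Y_N^{(\ell)}$ for some $N$ near $n$.

\section{\bf Comparing connected graphs with a distinguished edge}\label{sec:switch}

To turn a bridge into a non-bridge, we exchange the ends of one or three edges on one side with those of as many edges on the other. The edges are chosen so that the exchange can be undone in only boundedly many ways.

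\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Put $\ell=p+q$. Let $(j,d)=(1,0)$ if $p<10$, and $(j,d)=(3,10)$ otherwise. In both cases $d=\binom{2j-1}{2}\le p$.

\smallskip\noindent\emph{Pruning.}
Repeatedly deleting vertices of degree $1$ reduces $G$ to its \emph{core}. In both families $e$ belongs to the core, since it lies on a cycle or on a path between two cycles. Removing or attaching pendant trees changes neither the number of components of $G-e$ nor their excesses. Moreover, the ways to attach the trees depend only on the vertex set of the core.

It is therefore enough to prove the inequality for marked graphs with a given vertex set and given degrees, all at least $2$. We also number the half-edges at each vertex $v$ from $1$ to $\deg v$. This multiplies both counts by $\prod_v(\deg v)!$. Degrees always refer to the whole graph, including $e$.

Let $(G,e)$ be such a marked graph in which $e=rr'$ is a bridge between $A\ni r$, of excess $p$, and $B\ni r'$, of excess $q$. If $p=q$, name the sides arbitrarily.

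\smallskip\noindent\emph{Ears.}
Explore $A$ as follows. Initially only $r$ is visited and only $e$ is used. Start at the least visited vertex that has an unused half-edge. Walk from it, always leaving by the lowest unused half-edge, until you arrive at a vertex visited before. The walk cannot get stuck at a new vertex, because all degrees are at least $2$. Call this walk an \emph{ear}, and its last edge a \emph{closing edge}. Repeat until $A$ is exhausted.

The edges that are not closing form a spanning tree of $A$, so there are exactly $p+1$ ears. Exploring $B$ from $r'$ gives a spanning tree and $q+1$ closing edges in the same way. We note two facts.
\begin{itemize}
\item[(a)] A vertex of degree $2$ on a closing edge lies neither on $e$ nor on another closing edge. Indeed, its other edge is in the spanning tree.
\item[(b)] Every closing edge has an end of degree at least $3$. Indeed, the vertex where the ear stops has already been entered and left, if we regard $r$ and $r'$ as entered by $e$.
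\end{itemize}

Call a sequence $x_1y_1,\dots,x_jy_j$ of closing edges of $A$, each with a chosen orientation, \emph{good} if for every $i$
\[
\deg y_i\ge3\qquad\text{and}\qquad x_i\notin W_i:=\{r,x_1,y_1,\dots,x_{i-1},y_{i-1}\}.
\]
Suppose that the first $i-1$ terms are chosen. Since $|W_i|\le2j-1$, at most $d$ edges have both ends in $W_i$. Any other closing edge can serve as the next term. If it has an end of degree $2$, take that end as $x_i$ and use (a) and (b). Otherwise take as $x_i$ any end outside $W_i$.

Hence the last $d+1$ ears of $A$ supply a good sequence $(x_iy_i)$, and we fix one. By the same argument, with $r'$ in place of $r$, the number of good sequences $(u_iv_i)$ in $B$ is at least
\[
(q+1-d)^j\ge(\ell/22)^j.
\]

\smallskip\noindent\emph{The switching.}
Given a good sequence in $B$, form $G'$ by replacing
\[
x_iy_i,\ u_iv_i\qquad\text{with}\qquad x_iv_i,\ u_iy_i\qquad(1\le i\le j),
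\]
each half-edge keeping its number. All new edges run between $A$ and $B$. The two with index $i$ differ from each other because $x_i\ne y_i$. They differ from $e$ and from the new edges of smaller index, since none of those meets $x_i$ or $u_i$. So $G'$ is simple, and it has the same degrees as $G$. Both spanning trees survive, so $G'-e$ is connected, with excess $\ell$.

\smallskip\noindent\emph{Undoing the switching.}
Suppose that $(G',e)$ is given, and guess which end of $e$ is $r$. Let $H$ consist of $r$ and the first $p-d$ ears of $A$. No edge of $H$ was altered, so we recover $H$ by running the exploration in $G'$ for $p-d$ ears.

The remaining $d+1$ ears of $A$ have at most $22$ first or last half-edges in all. These include every half-edge at a vertex of $H$ that is not part of $H+e$. They also include all but two of the half-edges at each vertex of $A$ outside $H$. Now follow the spanning tree of $A$ from $H$ to a new edge. We see that every new edge is the last edge of a path in $G'$ with three properties:
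\begin{itemize}
\item[(i)] it starts with one of the at most $22$ half-edges at vertices of $H$ that are not part of $H+e$;
\item[(ii)] the sum of $\deg v-2$ over its inner vertices is at most $22$;
\item[(iii)] its last edge has an end of degree at least $3$.
\end{itemize}
Property (iii) holds because each new edge contains some $y_i$ or $v_i$.

The number of such paths in $G'$ is bounded by an absolute constant. To specify one, list its first half-edge and the half-edges by which it leaves inner vertices of degree at least $3$. By (i) and (ii), the list has at most $23$ entries, each with at most $24$ possible values. The route through vertices of degree $2$ is forced. By (iii), the path either ends with the last listed edge or continues exactly to the next vertex of degree at least $3$.

So there are boundedly many possibilities for the sequence of oriented new edges, and that sequence determines $G$ and $(u_iv_i)$. Each marked graph of the bridge family thus has at least $(\ell/22)^j$ switchings, while each one of the other family results from $O(1)$ switchings. The theorem follows by double counting.
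\end{proof}

\section{\bf Expected transitions and size of $\ell$-components}\label{sec:exp}

Let $\alpha_n(\ell;k)$ be the expected number of transitions $\ell\to\ell+1$ that produce a component of order $k$. Define $\beta_n(p,q;k)$ likewise for the transitions $p\oplus q\to p+q+1$. Write $(x)_m=x(x-1)\cdots(x-m+1)$.

Fix a marked graph $(G,e)$ on a $k$-subset of $[n]$, with $m=k+\ell+1$ edges. Exactly $D=kn-\binom{k+1}{2}$ edges of the complete graph meet this subset. The graph $G$ is a component just after $e$ arrives if and only if the first $m$ of these $D$ edges to arrive are those of $G$, with $e$ last. This has probability $(m-1)!/(D)_m$. Hence, for $k\le n$ and $m\le\binom k2$,
\begin{equation}\label{eq:alpha}
\alpha_n(\ell;k)=a_\ell(k)\binom nk\frac{(m-1)!}{\bigl(kn-\binom{k+1}{2}\bigr)_m},
\end{equation}
and otherwise $\alpha_n(\ell;k)=0$. For $p+q=\ell$, the same formula gives $\beta_n(p,q;k)$, with $b_{p,q}(k)$ in place of $a_\ell(k)$. By Theorem~\ref{thm:bridge},
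\begin{equation}\label{eq:beta}
\beta_n(p,q;k)\le\eps_{p,q}\,\alpha_n(p+q;k).
\end{equation}

\subsection{\bf Technical lemmas}

The first lemma counts the transitions.

\begin{lemma}\label{lem:count}
There is an absolute constant $\ell_0$ such that, for all $n$ and all $\ell\ge\ell_0$,
\[
\E Y_n^{(\ell)}\le2\qquad\text{and}\qquad\E Z_n^{(\ell)}=O(1/\ell).
\]
If also $\ell<\binom n2-n$, then $\E|Y_n^{(\ell)}-1|=O(1/\ell)$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Take $\ell_0=\max(10,\lceil114C\rceil)$. Fix $n$ and put $y=\max_{s\ge\ell_0}\E Y_n^{(s)}$. This is finite, since $Y_n^{(s)}=0$ for $s\ge\binom n2-n$. For $0\le p\le q$, let $Z_{p,q}$ count the transitions $p\oplus q\to p+q+1$. Summing \eqref{eq:beta} over $k$ gives $\E Z_{p,q}\le\eps_{p,q}\,y$ whenever $p+q\ge\ell_0$.

Let $\ell_0\le\ell<\binom n2-n$. The number of components of excess greater than $\ell$ starts at $0$ and ends at $1$. It rises by one at each transition $\ell\to\ell+1$, and at each merger $p\oplus q$ with $q\le\ell\le p+q$. It falls by one at each merger with $p>\ell$. No other step changes it. Therefore
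\begin{equation}\label{eq:conserve}
Y_n^{(\ell)}-1=\sum_{\ell<p\le q}Z_{p,q}-\sum_{p\le q\le\ell\le p+q}Z_{p,q}.
\end{equation}
Every pair on the right has $p+q\ge\ell$. Those with $p<10$ satisfy $\ell-p\le q\le\ell$, so there are at most $55$ of them. Of the others, at most $s$ have $p+q=s$. Hence
\[
\E|Y_n^{(\ell)}-1|\le Cy\Bigl(\frac{55}{\ell}+\sum_{s\ge\ell}\frac1{s^2}\Bigr)\le\frac{57Cy}{\ell}\le\frac y2.
\]
Maximizing over $\ell$ gives $y\le1+y/2$, so $y\le2$. This proves both claims about $Y_n^{(\ell)}$. Finally,
\[
\E Z_n^{(\ell)}=\sum_{p\le \ell/2}\E Z_{p,\ell-p}\le2C\Bigl(\frac{10}{\ell}+\frac1{\ell^2}\Bigr).\qedhere
\]
\end{proof}

The second lemma locates the order at which the transition $\ell\to\ell+1$ takes place. Its proof is a change of measure as in Chernoff's bound, with the number of vertices as the parameter. From now on,
\[
\kappa=(12\ell)^{1/3}n^{2/3}.
\]

\begin{lemma}\label{lem:size}
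If $n,\ell\to\infty$ with $\ell=o(n)$, then $\sum_k|k/\kappa-1|\,\alpha_n(\ell;k)\to0$.
\end{lemma}

\begin{proof}
Consider any $k$ with $\alpha_n(\ell;k)>0$, and let $m=k+\ell+1$. For real $\nu\ge k$ put
\[
f(\nu)=\log\,(\nu)_k-\log\,\Bigl(k\nu-\tbinom{k+1}{2}\Bigr)_m.
\]
The unknown factor $a_\ell(k)$ in \eqref{eq:alpha} does not depend on $n$. So for every integer $N\ge k$,
\begin{equation}\label{eq:tilt}
\alpha_n(\ell;k)=e^{f(n)-f(N)}\alpha_N(\ell;k).
\end{equation}

We estimate $f'(\nu)$ for $\nu\ge\max(k,n/2)$. All error terms are uniform in $k$ and $\nu$. With $\mu=\nu-(k-1)/2\in[\nu/2,\nu]$, we have
\[
\mu f'(\nu)=\sum_{i=0}^{k-1}\frac{\mu}{\nu-i}-\sum_{i=0}^{m-1}\frac{\mu}{\mu-1-i/k}.
\]
In the second sum $1+i/k\le2m/k=o(n)$, so this sum equals
\[
m+O\Bigl(\frac{m^2}{kn}\Bigr)=m+O\Bigl(1+\frac{\ell^2}{n}\Bigr)=k+\ell+o(\ell).
\]
In the first sum write $\nu-i=\mu-h$, where $h=i-(k-1)/2$, and average the terms for $h$ and $-h$. The sum becomes $k+S$, where
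\[
S=\sum_h\frac{h^2}{(\mu-h)(\mu+h)}.
\]
Now $\sum_hh^2=(k^3-k)/12$ and $\nu-k+1\le\mu\pm h\le\nu$. We conclude that
\begin{equation}\label{eq:derivative}
\mu f'(\nu)=S-\ell+o(\ell),\qquad
\frac{k^3-k}{12\nu^2}\le S\le\frac{k^3}{12(\nu-k+1)^2}.
\end{equation}

Fix $\delta\in(0,1/2)$, let $n$ be large, and put $\rho=k/\kappa$, so that $k^3/12=\rho^3\ell n^2$.

\smallskip\noindent$\bullet$ If $\rho\ge1+\delta$, take $N=\lfloor(1+\delta)n\rfloor$. For $n\le\nu\le N$, \eqref{eq:derivative} gives $S\ge(1-o(1))\rho\ell$. Since $\rho-1\ge2\delta\rho/3$, we get $\mu f'(\nu)\ge\delta\rho\ell/2$. As $\mu\le3n/2$, integration yields $f(N)-f(n)\ge\delta^2\rho\ell/4$.

\smallskip\noindent$\bullet$ If $\rho\le1-\delta$, take $N=\lceil(1-\delta)n\rceil$. Here $k\le\kappa=o(n)$. For $N\le\nu\le n$, \eqref{eq:derivative} gives $S\le(1-\delta+o(1))\ell$, so $\mu f'(\nu)\le-\delta\ell/2$. Integration yields $f(N)-f(n)\ge\delta^2\ell/4$.

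\smallskip
In both cases $f(N)-f(n)\ge\delta^2\ell\,|\rho-1|/4$. By \eqref{eq:tilt} and the inequality $xe^{-x}\le1$,
\[
|\rho-1|\,\alpha_n(\ell;k)\le\frac{4}{\delta^2\ell}\,\alpha_N(\ell;k).
\]
Lemma~\ref{lem:count} gives $\sum_k\alpha_N(\ell;k)=\E Y_N^{(\ell)}\le2$ for both choices of $N$, and also for $N=n$. Adding the terms with $|\rho-1|<\delta$, we obtain
\[
\sum_k|k/\kappa-1|\,\alpha_n(\ell;k)\le2\delta+\frac{16}{\delta^2\ell}.
\]
Since $\ell\to\infty$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}}

For large $n$ we have $\ell_0\le\ell<\binom n2-n$. Lemma~\ref{lem:count} then gives all the claims about $X_n^{(\ell)}$, $Y_n^{(\ell)}$ and $Z_n^{(\ell)}$. It remains to prove that $\E|V_n^{(\ell)}/\kappa-1|\to0$.

The excess of the component of a given vertex never decreases, and it ends above $\ell$. So each vertex counted by $V_n^{(\ell)}$ leaves excess $\ell$ exactly once. Write $V_n^{(\ell)}=U+R$, where $U$ counts the vertices that leave at a transition $\ell\to\ell+1$, and $R$ counts those that leave at a merger with another component of nonnegative excess.

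The variable $U$ is the sum of the orders of $Y_n^{(\ell)}$ components. By the two lemmas,
\begin{equation}\label{eq:U}
\E|U/\kappa-1|\le\sum_k|k/\kappa-1|\,\alpha_n(\ell;k)+\E|Y_n^{(\ell)}-1|\to0.
\end{equation}

To bound $R$, put $M_s=\sum_kk\,\alpha_n(s;k)$. A merger contributes to $R$ at most the order of the component it produces. Thus \eqref{eq:beta} gives
\[
\E R\le\frac C\ell\sum_{s=\ell}^{\ell+9}M_s+C\sum_{s\ge\ell+10}\frac{M_s}{s^3}.
\]
Let $L=\sqrt{\ell n}$, so that $\ell+9\le L=o(n)$. By \eqref{eq:U}, we have $M_s\sim(12s)^{1/3}n^{2/3}$ along every sequence $s\to\infty$ with $s=o(n)$. This estimate is therefore uniform over $\ell\le s\le L$, and in that range $M_s=O(\kappa(s/\ell)^{1/3})$. For $s>L$ we use $M_s\le n\,\E Y_n^{(s)}\le2n$. Altogether,
\[
\E R=O\Bigl(\frac\kappa\ell+\frac{\kappa}{\ell^2}+\frac n{L^2}\Bigr)=o(\kappa).
\]
With \eqref{eq:U}, this proves both theorems.\qed

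\section{\bf Conclusion}

The only information about connected graphs that Theorem~\ref{thm:main} requires is that bridges between cyclic parts are rare. Once this is known, identity \eqref{eq:conserve} fixes the number of transitions, and the dependence of \eqref{eq:alpha} on $n$ fixes the order at which they occur. The constant $12$ comes from the variance $(k^2-1)/12$ of the uniform distribution on $k$ consecutive integers.

\end{document}
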